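\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}

\title{The Witten genus in positive curvature with small symmetry rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the Witten genus of a closed string manifold of positive sectional curvature vanishes if a torus of rank five acts effectively by isometries. No assumption is made on the dimension or on the Betti numbers. Rank four suffices unless the weights at some isolated fixed point contain a root system of type $D_4$.
\end{abstract}

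\section{Introduction}

By Lichnerowicz' theorem the $\hat A$-genus obstructs positive scalar curvature on $Spin$-manifolds. The loop space analogue of the $\hat A$-genus is the Witten genus. For a closed $Spin$-manifold $M$ of dimension $4k$ it is the series of indices
$$\varphi_W(M)=\prod_{n\geq 1}(1-q^n)^{4k}\cdot \hat A\Bigl(M,\bigotimes_{n\geq 1}S_{q^n}TM\Bigr),$$
and in other dimensions it is zero. If $p_1(M)$ is a torsion class, for instance if $M$ is string, then $\varphi_W(M)$ is a modular form of weight $2k$ for $SL_2(\Z)$.

H\"ohn and Stolz conjectured that $\varphi_W$ vanishes on string manifolds of positive Ricci curvature \cite{St}. Dessai \cite{De09} asked whether this can be verified for positive sectional curvature, which is what ``positive curvature'' will mean here. We answer this question for manifolds of symmetry rank at least five.

\begin{theorem}\label{five}
Let $M$ be a closed connected $Spin$-manifold with $p_1(M)$ torsion. If $M$ has a metric of positive curvature with an effective isometric $T^5$-action, then $\varphi_W(M)=0$.
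\end{theorem}

Most of our work goes into rank four. We call an isolated fixed point of a $T^4$-action \emph{exceptional} if its weights include
$$\pm e_1,\ \pm e_2,\ \pm e_3,\ \pm e_4,\quad \tfrac12(\pm e_1\pm e_2\pm e_3\pm e_4)$$
for some linearly independent $e_1,\dots,e_4$. These vectors form a root system of type $D_4$. They are the weights of the positively curved flag manifold $F_4/Spin(8)$.

\begin{theorem}\label{four}
Let $M$ be a closed connected $Spin$-manifold with $p_1(M)$ torsion. If $M$ has a metric of positive curvature with an effective isometric $T^4$-action without exceptional fixed points, then $\varphi_W(M)=0$.
\end{theorem}

This covers all $T^4$-actions without isolated fixed points and all those whose finite isotropy groups have odd order. We do not know how to treat exceptional fixed points in general, and the question without symmetry is not settled here.

For a smooth action of a torus $T$ the Witten genus is known to vanish if $b_2(M)=0$, by work of Liu \cite{Li}, and more generally if $b_2(M)<\dim T$, by work of Wiemeler \cite{Wie1}. In positive curvature such a bound on $b_2$ is available when the rank grows with the dimension \cite{Wil}. It is also available for rank at least six if all odd Betti numbers vanish \cite{KWW,Ni}. Non-negatively curved torus manifolds, where the rank is half the dimension, are treated in \cite{Wie2}. To our knowledge no earlier result gives the vanishing in all dimensions from a fixed symmetry rank alone.

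We do not bound $b_2(M)$. Instead we show that Liu's argument can be run separately on each connected component of the one-skeleton of the action, and that on such a component at most one class of $H^2(M;\Q)$ is visible. In rank five the second fact follows quickly from a recent theorem of Nienhaus and Wulle \cite{NW}. In rank four their theorem no longer controls the two-skeleton. There we combine a study of the weights of a minimal counterexample with a residue formula and with Frankel's theorem for a pair of commuting involutions. The use of split isotropy representations and of finite isotropy groups follows Kennard, Wiemeler and Wilking \cite{KWW}.

Section \ref{geo} collects the geometric tools. Section \ref{mod} contains the vanishing theorem for smooth actions. In Section \ref{proofs} we prove the two theorems above, the second by means of a lemma which is established in Section \ref{lemmaproof}.

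\section{Totally geodesic submanifolds}\label{geo}

Manifolds are closed and cohomology has rational coefficients. Let a torus $T$ act effectively on a connected manifold $M$ with $b_1(M)=0$, and let $\hat T=H^2(BT;\Z)$ be its character lattice.

A \emph{vertex} is a component $F$ of $M^T$. The weights of its normal bundle are defined up to sign and generate $\hat T$. For a subgroup $\Lambda\subset\hat T$ let $M_\Lambda$ be the component through $F$ of the fixed point set of $\ker\Lambda=\bigcap_{\lambda\in\Lambda}\ker\lambda$. The weights of $M_\Lambda$ at $F$ are those which lie in $\Lambda$. If $\Lambda$ is the intersection of $\hat T$ with the span of $r$ independent weights, we call $M_\Lambda$ a \emph{flat} of rank $r$ with lattice $\Lambda$. Flats of rank one and two are \emph{edges} and \emph{faces}. Two vertices belong to the same \emph{component of the one-skeleton} if they are joined by a chain of edges.

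A class $y\in H^2(M)$ has a lift to $H^2_T(M)$, unique up to $H^2(BT)$, which we also denote by $y$. We write $y|_X$ for the restriction in ordinary cohomology, and $u(F)\in H^*(BT)$ for the restriction of an equivariant class $u$ to a point of $F$. If $X$ is a flat with $y|_X=0$, then $y$ has the same value at all vertices of $X$.

For the rest of this section $M$ is simply connected, even dimensional and positively curved, and $T$ acts by isometries. Flats are then totally geodesic, orientable and even dimensional, hence simply connected by Synge's theorem.

\begin{theorem}[\cite{Fr,Wil}]\label{conn}
Let $N_1,N_2$ be connected totally geodesic submanifolds of codimensions $k_1\leq k_2$ in a connected positively curved $n$-manifold $X$.
\begin{enumerate}
\item If $k_1+k_2\leq n$, then $N_1\cap N_2\neq\emptyset$ (Frankel), and $N_1\cap N_2\hookrightarrow N_2$ is $(n-k_1-k_2)$-connected.
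\item If $N_1$ is fixed by a non-trivial isometric circle action, then $N_1\hookrightarrow X$ is $(n-2k_1+2)$-connected.
\end{enumerate}
\end{theorem}

An $h$-connected equivariant inclusion induces isomorphisms below degree $h$ and an injection in degree $h$, both in ordinary and in equivariant cohomology.

We write $X\sim Y$ if the rational cohomology rings are isomorphic. We call $X$ a \emph{model} if $X\sim S^{2m}$, $\C P^m$, $\HH P^m$ or $S^2\times\HH P^m$. A model has $b_2\leq 1$.

\begin{theorem}[{\cite[Theorem E]{NW}}]\label{nw}
Let $T^2$ act effectively and isometrically on an oriented positively curved manifold of even dimension. A fixed point component at which the weights lie on two lines is a model.
\end{theorem}

\begin{definition}
Let $X\subset P$ be flats of ranks $r$ and $r+2$ through $F$. Suppose that, modulo the lattice of $X$, the weights of $P$ lie on exactly two lines. Let $R$ and $R'$ be the two corresponding flats of rank $r+1$, with $\dim R\leq\dim R'$. We call $(R,R')$ a \emph{splitting} of $X$, and we write $\nu$ for the normal bundle of $R$ in $P$.
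\end{definition}

The next lemma is taken from the arguments of \cite{NW}.

\begin{lemma}\label{split}
Every flat of rank $\dim T-3$ has a splitting. If $(R,R')$ is a splitting of a flat $X$ of positive dimension, then:
\begin{enumerate}
\item $X$ is a model, $X=R\cap R'$, and $X\hookrightarrow R$ is $(\dim X)$-connected.
\item At a vertex $G$ of $R$ outside $X$, some weight of $\nu$ is not in the lattice of $R'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion apply the Sylvester--Gallai theorem to the images of the weights in the three-dimensional quotient. Part 1 follows from Theorems \ref{conn} and \ref{nw}, since $R$ and $R'$ are transversal in $P$. If part 2 fails, the subtorus defining $R'$ has a fixed point component in $P$ through $G$ of dimension at least $\operatorname{rank}\nu\geq\dim P-\dim R'$. By Frankel's theorem this component is $R'$. Hence $G\subset R\cap R'=X$.
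\end{proof}

\begin{lemma}\label{model}
Let $X$ be a flat, $F$ a vertex of $X$, and $0\neq y\in H^2(X)$, lifted so that $y(F)=0$.
\begin{enumerate}
\item If $X\sim\C P^m$, then $y$ has different values at different vertices, and it is non-zero on every edge and on every vertex of positive dimension.
\item If $y^2=0$ in $H^4(X)$, then $y^2=\eta y$ in $H_T^4(X)$ for some $\eta\in H^2(BT)$. If $\eta\neq0$, then $y$ vanishes on all vertices and on all edges whose weights are not proportional to $\eta$.
\item If $X\sim S^2\times\HH P^m$ with $m\geq0$, then $y$ is non-zero on every fixed point component of the subtorus on which $\eta$ vanishes.
\end{enumerate}
In particular, if $X$ is a model of positive rank, then every vertex of $X$ lies on an edge of $X$ on which $y$ is non-zero.
\end{lemma}

\begin{proof}
Part 1 is classical \cite[Chapter VII]{Br}. By the Serre spectral sequence the kernel of $H^4_T(X)\to H^4(X)$ is $H^2(BT)\cdot H^2_T(X)$. In every application below $b_2(X)=1$, and we assume this in part 2. Then $y^2=\eta y+c$, and evaluation at $F$ gives $c=0$. Let $C$ be a fixed point component of a subtorus $H$ with $\eta|_H\neq 0$. In $H^2_H(C)$ write $y=y|_C+y_0$. The relation gives $y_0\in\{0,\eta\}$ and $(2y_0-\eta)\,y|_C=0$, so $y|_C=0$.

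In part 3 let $H$ be the given subtorus. By the Leray--Hirsch theorem $H^*_H(X)$ is free over $H^*(BH)[y]/(y^2)$. After localization each fixed point component contributes a direct summand, which is again free. So $y$ does not vanish on it. As $y$ is nilpotent, its restriction is an ordinary class.
\end{proof}

\section{Modularity and torus actions}\label{mod}

For a component $\Gamma$ of the one-skeleton let $b(\Gamma)$ be the rank of the map
$$H^2(M)\to\bigoplus_{N\text{ edge of }\Gamma}H^2(N).$$
The following theorem involves no curvature. The circle in its proof is chosen as in \cite{Wie1}, and the modularity argument is Liu's \cite{Li}. The new point is that the circle may depend on $\Gamma$.

\begin{theorem}\label{vanish}
Let $M$ be a connected $Spin$-manifold of dimension $4k$ with $b_1(M)=0$ and $p_1(M)$ torsion. Let a torus $T$ of rank at least two act smoothly and effectively. If $b(\Gamma)\leq 1$ for all $\Gamma$, then $\varphi_W(M)=0$.
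\end{theorem}

\begin{proof}
Pass to a covering torus which acts on the $Spin$-structure. Let $E$ be a coefficient of $\bigotimes_nS_{q^n}TM$. By \cite{AS} the equivariant index of the Dirac operator twisted with $E$ is a sum of rational functions $\mu_F$, one for each vertex. The poles of $\mu_F$ lie on the complexified kernels of the weights at $F$. Put $\mu_\Gamma=\sum_{F\in\Gamma}\mu_F$.

We first show that $\mu_\Gamma$ has no poles. Let $g\in T$ and let $Z$ be a component of $M^g$. Its contribution $\mu_Z$ to the localization theorem of \cite{AS} at $g$ is a rational function on $T$ which is regular at $g$. Localizing once more on $Z$ gives $\mu_Z=\sum_{F\subset Z}\mu_F$. If $g$ is generic in a component of the kernel of a weight, then all vertices in $Z$ lie on one edge. Hence $\mu_\Gamma$ is a sum of terms $\mu_Z$ and is regular at $g$. So $\mu_\Gamma$ is a Laurent polynomial, and it suffices to prove $\mu_\Gamma(1)=0$.

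Fix a vertex $F$ of $\Gamma$. As $p_1(M)$ is torsion, we can write $p_1^T(M)=c+\sum_it_iy_i$ with $t_i\in H^2(BT)$, $y_i\in H^2_T(M)$ and $y_i(F)=0$. Here $c$ is the sum of the squares of the weights at $F$. Since $b(\Gamma)\leq1$, there are a class $y$ with $y(F)=0$ and numbers $\lambda_i$ such that each $y_i-\lambda_iy$ vanishes on all edges of $\Gamma$. As $\Gamma$ is connected, it also vanishes equivariantly. Hence $p_1^T(M)=c+\ell y$ on these edges, where $\ell=\sum_i\lambda_it_i$.

Let $H$ be a subtorus of codimension one on which $\ell$ vanishes, and let $S\subset H$ be a circle with $M^S=M^H$. A component $Z$ of $M^S$ containing a vertex of $\Gamma$ is a vertex or an edge of $\Gamma$. Let $x_j$ and $x_l+m_lz$ be the equivariant formal roots of $TZ$ and of the normal bundle of $Z$. Then
\begin{equation}\label{anomaly}
\sum_jx_j^2+\sum_l(x_l+m_lz)^2=Iz^2,
\end{equation}
with an integer $I>0$ which does not depend on $Z$.

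Let $\theta(v,\tau)$ be the odd Jacobi theta function, normalized by $\theta'(0,\tau)=1$. Up to a non-zero factor independent of $z$, the generating series of the functions $\mu_\Gamma|_S$ is the $q$-expansion of
$$f(z,\tau)=\sum_Z\int_Z\prod_j\frac{x_j}{\theta(x_j,\tau)}\prod_l\frac1{\theta(x_l+m_lz,\tau)}.$$
Its coefficients have no poles, so $f$ has no poles for real $z$. The transformation laws of $\theta$ and \eqref{anomaly} give
$$f\Bigl(\frac z{c\tau+d},\frac{a\tau+b}{c\tau+d}\Bigr)=(c\tau+d)^{2k}e^{-\pi icIz^2/(c\tau+d)}f(z,\tau)
\quad\text{for }\bigl(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\bigr)\in SL_2(\Z).$$
Every possible pole of $f$ is a rational multiple of some $c\tau+d$ with $c,d$ coprime. Hence $f$ is entire in $z$. Moreover, \eqref{anomaly} gives
$$f(z+2,\tau)=f(z,\tau),\qquad f(z+2\tau,\tau)=e^{4\pi iI(z+\tau)}f(z,\tau).$$
A non-zero entire function with these properties would have $-4I$ zeros in a period parallelogram. So $f=0$, and $\mu_\Gamma(1)=0$.
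\end{proof}

\section{Positive curvature and the Witten genus}\label{proofs}

In both theorems we may assume that $\dim M$ is divisible by four. Then $M$ is simply connected, and by Theorem \ref{vanish} it remains to show $b(\Gamma)\leq1$.

\begin{proof}[Proof of Theorem \ref{five}]
By Lemma \ref{split} every face is a model. For a flat $X$ let $K_X$ be the kernel of $H^2(M)\to H^2(X)$. Call an edge $N$ active if $K_N\neq H^2(M)$. If $Q$ is a face containing an active edge $N$, then $K_Q\subset K_N$ and $b_2(Q)\leq1$. So $K_Q=K_N$, and this is a hyperplane.

Any two edges through a vertex lie in a common face. Hence active edges with a common vertex have the same kernel. Now let $F$ lie on an active edge $N$, and let $N'$ be any edge joining $F$ to a vertex $G$. Choose a face $Q\supset N\cup N'$. By Lemma \ref{model} the vertex $G$ lies on an active edge of $Q$, whose kernel is $K_Q=K_N$. By induction along chains of edges, all active edges of $\Gamma$ have the same kernel. Thus $b(\Gamma)\leq 1$.
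\end{proof}

For rank four we fix a class $y\in H^2(M)$. An edge $N$ is \emph{live} if $y|_N\neq0$ and \emph{dead} otherwise. We use the same words for its weights at a vertex and for the line which they span. A vertex is \emph{mixed} if it lies on a live edge and on a dead edge.

\begin{lemma}[Main lemma]\label{main}
Let $T=T^4$ act effectively and isometrically, without exceptional fixed points, on a simply connected positively curved manifold $M$ of even dimension. Then no vertex is mixed, for any $y\in H^2(M)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{four}]
Let $N$ be an edge of $\Gamma$. It is a model by Lemma \ref{split}. By the main lemma a class which vanishes on $N$ vanishes on every edge of $\Gamma$. Hence $b(\Gamma)\leq b_2(N)\leq1$.
\end{proof}

\begin{corollary}
Let $M$ be a connected positively curved $Spin$-manifold with $p_1(M)$ torsion and with an effective isometric $T^4$-action. Then $\varphi_W(M)=0$ in each of the following cases:
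\begin{enumerate}
\item There is no isolated fixed point.
\item All finite isotropy groups have odd order.
\item $\dim M<48$.
\end{enumerate}
\end{corollary}

\begin{proof}
Near an exceptional fixed point the common kernel of $e_1,\dots,e_4$ is a finite isotropy group of even order. So Theorem \ref{four} applies in the first two cases. The third case is known. A modular form of weight less than $24$ is determined by its first two coefficients, and by the first alone in weight less than $12$. We have $\hat A(M)=0$, and $\hat A(M,TM)=0$ holds in positive curvature if $\dim M>8$ and the symmetry rank is at least two \cite{De07}.
\end{proof}

\section{Proof of the main lemma}\label{lemmaproof}

Let $(M,y)$ be a counterexample of minimal dimension. We state three claims, derive a contradiction from them, and prove them afterwards.

\begin{claim}\label{basis}
At a mixed vertex let $\alpha$ generate the group generated by the weights on a live line, and let $\beta$ be a dead weight. Let $w,w'\in\hat T$ lie on lines spanned by weights. If $\alpha,\beta,w,w'$ are independent, they form a basis of $\hat T$.
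\end{claim}

Any independent set of this kind can be completed by weights. So $\alpha$ and all dead weights are primitive, and $\alpha,\beta$ and $\alpha,\beta,w$ generate direct summands of $\hat T$.

\begin{claim}\label{square}
Let $N$ be a live edge through a vertex $F$ with $y|_F=0$, and let $(R,R')$ be a splitting of $N$. Then $y^2|_R\neq0$.
\end{claim}

\begin{claim}\label{types}
A mixed vertex is an isolated fixed point, its live edges are $2$-spheres, and it has one of two types.
\begin{enumerate}
\item[(A)] There is exactly one live edge.
\item[(B)] Up to sign the weights are three live weights $\alpha_1,\alpha_2,\alpha_3$ and eight dead weights $\beta+\sum_i\epsilon_i\alpha_i$, $\epsilon_i\in\{0,1\}$. The dead weights have equal multiplicities.
\end{enumerate}
\end{claim}

\noindent{\bf A minimal face.} Consider the faces which contain a live and a dead edge through a common vertex. Let $R$ be one of minimal dimension $2+2a$, with lattice $\Pi$. Let $\mathcal D$ be the set of vertices which can be reached from such a vertex along dead edges of $R$. Let $\mathcal S\subset\mathcal D$ consist of those vertices which lie on a live edge of $R$.

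By Claims \ref{basis} and \ref{types}, at $G\in\mathcal S$ the face $R$ has one live weight $\alpha_G$ and $a$ dead weights. The latter are congruent to $\pm\gamma_G$ modulo $\alpha_G$, where $\alpha_G,\gamma_G$ is a basis of $\Pi$. The live edge $N_G$ is a $2$-sphere, and $y$ has different values at its two poles. Since $y$ is constant on $\mathcal D$, the vertex $G$ is the only vertex of $N_G$ in $\mathcal D$. Choose $F\in\mathcal S$, of type (B) if possible, and write $N,\alpha,\gamma$ for $N_F,\alpha_F,\gamma_F$.

We show that $N$ has a splitting $(R,R')$ with $\dim R'=2+2b$, where $b=a$ if $F$ has type (B). In type (B) the dead weights of $R$ form an edge of the cube, and the opposite edge defines $R'$.

In type (A) it suffices, by minimality of $R$, to find a flat of rank three which contains $R$ and only one other face through $N$. Suppose there is none. By Claim \ref{basis} any two independent images of weights in $\hat T/\Pi$ form a basis, so these images lie on two or three lines. By the same claim and our assumption, the weights over each image form exactly two classes modulo $\alpha$, and these differ by $\gamma$.

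If there are three lines, choose weights $w_1,w_2,w_3$ over them with sum in $\Pi$. As the $w_i$ vary, $\det(\alpha,w_1,w_2,w_3)$ takes four consecutive values, contrary to Claim \ref{basis}.

If there are two lines, then $R$ has a splitting $(Y,Y')$. So $R$ is a model with a live and a dead edge, that is, $R\sim S^2\times\HH P^m$ with $m\geq1$. Lemma \ref{split} gives $y^2|_Y=0$. Each of $Y$ and $Y'$ contains two faces through $N$ besides $R$. As $\dim Y\leq\dim Y'$, we can choose such faces $R_1\subset Y$ and $R_2\subset Y'$ with $\dim R_1\leq\dim R_2$. They form a splitting of $N$, contrary to Claim \ref{square}.

So the splitting $(R,R')$ exists, and $H^2(R)=\Q y$ by Lemma \ref{split}.

Next we show $a\geq3$. If $a=1$, the dead edge has half the dimension of $R$, and Theorem \ref{conn} gives $y|_R=0$. If $a=2$, then $y^3|_R\neq 0$ by Claim \ref{square} and Poincar\'e duality. The vertices of $R$ are points and $2$-spheres, of total Betti number $\chi(R)\leq4$. Hence $1,y,y^2,y^3$ is a basis of the localized equivariant cohomology. So $y$ separates the vertices, which is impossible as $R$ has a dead edge through the isolated fixed point $F$.

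\medskip
\noindent{\bf A residue formula.} Let $e_G$ be the equivariant Euler class of the normal bundle of $G$ in $R$. The function
$$h=\sum_{G\in\mathcal D}\int_G\frac1{e_G}$$
on the plane $\operatorname{Hom}(\Pi,\C)$ is rational and homogeneous of degree $-a-1$. A dead edge of $R$ which meets $\mathcal D$ has all its vertices in $\mathcal D$. By localization on this edge, the sum of their terms has no pole along the kernel of the weights of the edge. So the only poles of $h$ are simple ones, coming from the terms with $G\in\mathcal S$ along $\alpha_G=0$.

Let $v_G\in\operatorname{Hom}(\Pi,\Z)$ be primitive with $\alpha_G(v_G)=0$. The dead weights of $R$ at $G$ take the values $\pm1$ on $v_G$. The residue theorem on the projective line gives, for every homogeneous polynomial $g$ of degree $a-1$,
\begin{equation}\label{residue}
\sum_{G\in\mathcal S}\pm\, g(v_G)=0.
\end{equation}
For $g=\gamma^{a-2}(\gamma+\alpha)$ the number $g(v_G)$ is odd exactly if $\alpha_G\equiv\alpha\bmod2\Pi$. Hence there is $F^*\in\mathcal S\setminus\{F\}$ with $\alpha_{F^*}\equiv\alpha\bmod 2\Pi$.

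\medskip
\noindent{\bf Two involutions.} Let $P$ and $\nu$ belong to the splitting $(R,R')$, and let $\delta$ be a weight of $\nu$ at $F$. By Claim \ref{basis} the elements $\alpha,\gamma,\delta$ form a basis of the lattice of $P$, and $\ker\Pi$ acts on $\nu$ by the single character $\pm\delta$. This makes $\nu$ a complex bundle of rank $b$. Its weights lie in $\delta+\Z\alpha$ at $F$, and in $\delta+\Pi$ at every vertex of $R$.

At $G\in\mathcal S$ call the classes modulo $\alpha_G$ of the weights of $\nu$ \emph{layers}. By minimality of $R$, a layer containing a dead weight has at least $a$ elements, counted with multiplicity. If $G$ has type (A), all these weights are dead. By Claim \ref{basis} there is then one layer, or there are two which differ by $\gamma_G$. If $G$ has type (B), then $b=a\geq3$. So $\nu$ has a dead weight at $G$, and there is only one layer.

Choose $\sigma,\sigma^*\in T$ on which the characters $(\alpha,\gamma,\delta)$ take the values $(1,-1,1)$ and $(1,-1,-1)$. They act on $P$ as involutions which agree on $R$ and are opposite on $\nu$. The face $R'$ is a component of $P^\sigma$ of codimension $2a$. By Frankel's theorem all other components have dimension less than $2a$. Since $R'\cap R=N$, this applies to the component through any $G\in\mathcal S\setminus\{F\}$.

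At $F^*$ we have $\alpha_{F^*}(\sigma)=1$ and $\gamma_{F^*}(\sigma)=-1$. So $\sigma$ acts on each layer by a sign, and on two layers by opposite signs. By the dimension bound it fixes no layer. Hence there is a single layer at $F^*$, and $\sigma^*$ fixes it. The corresponding face is a component of $P^{\sigma^*}$ of codimension $2a$, and it meets $R$ in $N_{F^*}$ by Lemma \ref{split}.

Since $H^2(R)=\Q y$, the class $c_1^T(\nu)$ has the same value at all vertices in $\mathcal D$. Write this value as $b(\delta+t\alpha)$ with $t\in\Q$. If $G\in\mathcal S$ has a single layer, represented by $\delta+\lambda$ with $\lambda\in\Pi$, then
\begin{equation}\label{mean}
t\,\alpha(v_G)=\lambda(v_G)\in\Z.
\end{equation}
For $G=F^*$ the integer $\alpha(v_G)$ is even, and $\lambda(v_G)$ is odd because $\lambda(\sigma)=-1$. Hence $\alpha(v_{F^*})\neq0$, and $t$ has even denominator.

Suppose there is a third vertex $G\in\mathcal S$. The components of $P^\sigma$ and $P^{\sigma^*}$ through $G$ both have dimension less than $2a$. Together they span the fibre of $\nu$ at $G$. So $b<2a$, and $G$ has a single layer. By \eqref{mean} the integer $\alpha(v_G)$ is even, which means $\alpha_G(\sigma)=1$. Then $\sigma$ or $\sigma^*$ fixes the whole layer, contrary to the dimension bound.

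Hence $\mathcal S=\{F,F^*\}$. Now \eqref{residue} with $g=\alpha^{a-1}$ gives $\alpha(v_{F^*})=0$. This contradiction proves the lemma.\qed

\begin{proof}[Proof of Claim \ref{basis}]
Let $\Lambda$ be generated by the four elements. The manifold $M_\Lambda$ is positively curved and even dimensional. The action has a fixed point, so it lifts to the universal cover of $M_\Lambda$. The lifted action has finite kernel and no exceptional fixed point. The live edge is contained in $M_\Lambda$ and lifts to a live edge. The edge in direction $\beta$ maps into the dead edge of $M$, so it is dead. By minimality $M_\Lambda=M$. Thus $\Lambda$ contains all weights, and $\Lambda=\hat T$.
\end{proof}

We record a consequence of Lemma \ref{split} which will be used several times.
\begin{equation}\label{dead}
\text{If $(R,R')$ is a splitting of a dead edge, then $y|_R=0$.}
\end{equation}

\begin{proof}[Proof of Claim \ref{square}]
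The first half of the proof adapts the localization argument of \cite{NW}. Suppose $y^2|_R=0$, and normalize $y(F)=0$. Then $N\sim S^2\times\HH P^j$ with $j\geq0$, and $H^2(R)=\Q y$. Let $\alpha$ generate the lattice of $N$. By Lemma \ref{model} we have $y^2=\eta y$ on $R$, where $\eta$ is a non-zero multiple of $\alpha$, and all edges of $R$ in other directions are dead. So $F$ is mixed. Let $\gamma$ be a dead weight of $R$ and $\delta$ a weight of $\nu$ at $F$. By Claim \ref{basis} the elements $\alpha,\gamma,\delta$ form a basis of the lattice $\Lambda$ of $P$, and $\nu$ is a complex bundle whose weights at $F$ lie in $\delta+\Z\alpha$.

Let $H=\ker\alpha$. If $j\geq 1$, a generator of $H^4(N)$ extends to a class $u\in H^4_H(R)$ by Lemma \ref{split}. The integral of $yu^j$ over $R$ vanishes for degree reasons, but $N$ gives a non-zero term in the localization formula. So $y$ is non-zero on another component $C$ of $R^H$. Since $y^2=0$ in $H^*_H(R)$, this means $y|_C\neq0$. By Berger's theorem $C$ contains a vertex $G$. As $y|_G=0$, the component $C$ is a live edge and $G$ is mixed.

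Modulo $\alpha$ the weights of $\nu$ at $G$ have the form $\delta+i\gamma$. The sum of the integers $i$ is zero, because $c_1(\nu)\in\Q y$ and $y(G)\in\Q\alpha$. They are not all zero, by Lemma \ref{split}. Hence there are weights $\delta_1,\delta_2$ at $G$ with $\delta_2-\delta_1\equiv s\gamma\bmod\alpha$ and $s\geq2$.

The elements $\alpha,\delta_1,\delta_2$ generate a subgroup $\Lambda_0$ of index $s$ in $\Lambda$. Claim \ref{basis} at $G$ shows that $\delta_1$ and $\delta_2$ are live and that all dead weights lie in $\Lambda$. By the same claim and Cramer's rule, every dead weight has the form
$$(x\alpha+p\delta_1+q\delta_2)/s,\qquad x,p,q\in\{0,\pm1\}.$$
By \eqref{dead} there are independent dead weights $w,w'$ at $G$ whose span contains no live line. If $s\geq3$, then $(p+q)/s\in\Z$ forces $p+q=0$. So $w$ and $w'$ span the plane of $\alpha$ and $\gamma$. If $s=2$, then $w-w'\in\Lambda_0$, so $w$ and $w'$ have the same non-zero coordinates up to sign. Then one of $w\pm w'$ equals $\pm\alpha$, $\pm\delta_1$ or $\pm\delta_2$. In both cases the span contains a live line, a contradiction.
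\end{proof}

\begin{proof}[Proof of Claim \ref{types}]
Let $F$ be mixed, so that $y|_F=0$. A live edge through $F$ is a model. It is not of type $S^2\times\HH P^j$ with $j\geq1$, since Lemma \ref{split} would then give $y^2|_R=0$, contrary to Claim \ref{square}. So it is a rational $\C P^m$, and $F$ is a point by Lemma \ref{model}. By the localization formula each dead edge through $F$ contains a second vertex $G$, and $y(G)=y(F)$.

We first prove two auxiliary statements.

\medskip
\noindent{\it (a) Let $X\sim\C P^m$, $m\geq2$, be a flat through $F$ with $y|_X\neq0$ and with a splitting $(R,R')$. Then all edges of $R$ through $F$ are live.}

\medskip
Otherwise let $G$ be a second vertex on a dead edge. It lies outside $X$ by Lemma \ref{model}. Since $H^4_T(R)$ injects into $H^4_T(X)$, the class $p_1^T(\nu)$ is a polynomial in $y$ over $H^*(BT)$. So the sum of the squares of the weights of $\nu$ is the same at $G$ as at $F$. At $F$ it vanishes on the subtorus defining $R'$. Hence each weight of $\nu$ at $G$ vanishes there too, contrary to Lemma \ref{split}.

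\medskip
\noindent{\it (b) The plane spanned by a live and a dead weight at $F$ contains a third line of weights.}

\medskip
Suppose not. Let $Q$ be the face. Let $N_\alpha\sim\C P^m$ be its live edge and $N_\beta$ its dead edge, of dimension $2d$, with $\alpha,\beta$ as in Claim \ref{basis}. If $d\geq m$, Theorem \ref{conn} gives $y|_Q=0$, which is false. So $d<m$, and $N_\alpha\hookrightarrow Q$ is $4$-connected. Hence $p_1^T(Q)$ is a polynomial in $y$.

Let $G$ be a second vertex of $N_\beta$. At $G$ there are $d-\frac12\dim G$ weights $t\beta$ and $m$ weights $r\alpha+i\beta$, with integers $t\neq 0$, $r$ and $i$. Comparing the coefficients of $\beta^2$ in $p_1^T(Q)$ at $F$ and $G$ gives $\sum t^2+\sum i^2=d$. So at most $\frac12\dim G$ of the integers $i$ are non-zero. The fixed point component of $\ker\alpha$ in $Q$ through $G$ therefore has dimension at least $2m$. By Frankel's theorem it equals $N_\alpha$. This contradicts $y(G)=y(F)$ and proves (b).

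\medskip
If $F$ has only one live line, its edge is a $2$-sphere by (a), and $F$ has type (A). From now on assume that there are at least two live lines.

Let $(R,R')$ be a splitting of a dead edge through $F$. The weights of $R$ are dead by \eqref{dead}, and then those of $R'$ are dead by (b). So every dead weight lies in a hyperplane which is spanned by dead weights and contains no live weight. In particular, the dead weights do not lie in a plane. Claim \ref{basis} now shows that all weights are primitive, and that any two independent live weights form a basis of the lattice of their plane. We also obtain:

\medskip
\noindent{\it (c) If $\alpha$ is live and $w$ is dead, then $w+\alpha$ or $w-\alpha$ is a weight.}

\medskip
Indeed, by (b) there is a weight $x=p\alpha+qw$ with $pq\neq0$, and we take $x$ live if possible. Claim \ref{basis}, applied to $\alpha$, $x$ and a dead weight outside the plane, gives $|q|=1$. If $x$ is live, the claim applied to $x$ and $w$ gives $|p|=1$. If not, there is a live weight outside the plane, and we apply the claim to it together with $w$ and $x$.

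\medskip
\noindent{\it (d) A plane containing independent live weights $\alpha,\alpha'$ contains no dead weight, and it does not contain all live weights.}

\medskip
Suppose that one of the two assertions fails, and put $\Pi=\Z\alpha+\Z\alpha'$. In both cases Claim \ref{basis} shows that any two independent images of weights in $\hat T/\Pi$ form a basis. So these images lie on two or three lines. If there are two lines, the face $M_\Pi$ has a splitting. It has two live edges through $F$, so it is a rational $\C P^m$ by Lemma \ref{model}. Then (a) shows that both assertions hold.

So there are three lines. Choose signs so that their three generators add up to zero. By Claim \ref{basis} a dead weight in $\Pi$ has the form $\pm\alpha\pm\alpha'$. Hence, by (c), over each generator there are two weights whose difference is congruent to $\alpha'$ modulo $\alpha$. So $\det(\alpha,w_1,w_2,w_3)$, with one weight $w_i$ over each generator, takes two values which differ by $3$. One of them has absolute value at least $2$, and then all three $w_i$ are live by Claim \ref{basis}. Thus each of the three lines carries a live weight. In particular the second assertion holds, so $\Pi$ contains a dead weight $e_1$.

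Take a splitting of the edge of $e_1$, and weights $e_2,e_3$ which span its two faces together with $e_1$. Write weights as $h\alpha+\sum x_ie_i$ with $h\geq0$. Those with $h=0$ are dead and satisfy $x_2x_3=0$, and live weights have $h=1$. For a live weight $w=\alpha+\sum w_ie_i$, Claim \ref{basis} applied to $w$ and two of the $e_i$ gives
\begin{equation}\label{width}
|x_i-hw_i|\leq1\qquad(i=1,2,3)
\end{equation}
for every weight. There are live weights in $\Pi$ other than $\alpha$, and there are live weights over the images of $e_2$ and $e_3$. After changing the signs of the $e_i$, each coordinate $w_i$ therefore takes both values $0$ and $1$ on live weights. By \eqref{width} the weights with $h=1$ have $x\in\{0,1\}^3$, and the only possible weight with $h\geq2$ is $2\alpha+e_1+e_2+e_3$.

The third line in $\hat T/\Pi$ also carries a live weight. So all four values of $(x_2,x_3)\in\{0,1\}^2$ occur on live weights. By (c), applied with $e_1$, all eight points of the cube are weights. Since $F$ is not exceptional, $2\alpha+e_1+e_2+e_3$ is not a weight. But then the faces spanned by $e_1,\alpha$ and by $e_1,\alpha+e_2+e_3$ form a splitting of a dead edge, and both contain a live edge. This contradicts \eqref{dead} and proves (d).

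\medskip
By (d) there are independent live weights $\alpha_1,\alpha_2,\alpha_3$. Some dead weight $\beta$ lies outside their span, and these four weights form a basis of $\hat T$. Consider the dead weights in $\beta+\sum\Z\alpha_i$. By Claim \ref{basis} any two of them differ by at most one in each coordinate. By (c) and (d) each of them has a dead neighbour in each direction $\alpha_i$. So they form a cube, which we may take to be $\beta+\sum\{0,1\}\alpha_i$.

Let $x=h\beta+\sum x_i\alpha_i$ be any weight with $h\geq0$. Claim \ref{basis} gives \eqref{width} for all vertices $w$ of this cube. If $h=1$, then $x$ belongs to the cube. If $h\geq2$, then $x=2\beta+\alpha_1+\alpha_2+\alpha_3$, which is excluded as $F$ is not exceptional. If $h=0$, apply Claim \ref{basis} to $\alpha_k$, $x$ and two vertices of the cube with difference $\alpha_i\pm\alpha_j$, where $\{i,j,k\}=\{1,2,3\}$. This gives $|x_i\pm x_j|\leq1$, so $x$ is one of the $\pm\alpha_i$. Hence the weights are those listed in (B).

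Two opposite edges of the cube in direction $\alpha_i$ define a splitting of the edge of $\alpha_i$, and both faces contain dead edges. By (a) the edge of $\alpha_i$ is a $2$-sphere. Finally, let two adjacent vertices of the cube have multiplicities $k>k'$. They span a face of dimension $2+2k+2k'$ which contains a dead edge of at least half this dimension. By Theorem \ref{conn} the class $y$ vanishes on this face, although it contains a live edge. So the multiplicities are equal, and $F$ has type (B).
\end{proof}

\end{document}
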